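\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\hhat}{\widehat{h}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
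\newtheorem{Claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The Lehmer inequality for Drinfeld modules]{The Lehmer inequality for Drinfeld modules with transcendental moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove Denis's analogue of Lehmer's conjecture for every Drinfeld $A$-module of generic characteristic and rank $r\ge2$ whose rank drops to $1$ or to $r-1$ at some divisorial valuation trivial on $A$. In particular, the conjecture holds for all Drinfeld modules of generic characteristic and rank at most $3$ which cannot be defined over a global field. Our bound involves only the separable degree of the point.
\end{abstract}
\maketitle

\section{Introduction}

Lehmer's problem \cite{Leh} asks whether an algebraic number of degree $D$, other than $0$ or a root of unity, has height at least $C/D$ for an absolute constant $C>0$. Dobrowolski \cite{Dob} proved this up to a power of $\log D$. For the corresponding question on elliptic curves, see \cite{HiSi} and \cite{Sil}. We prove the exact analogue of Lehmer's inequality for a large class of Drinfeld modules.

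Let $A$ be the ring of functions on a nonsingular projective curve over $\F_q$ which are regular away from a closed point $\infty$. Let $F$ be its fraction field, and $F_\infty$ the completion of $F$ for the absolute value $|a|=\#(A/aA)$. We fix a non-constant $t\in A$. Let $K$ be a finitely generated extension of $\F_q$, let $\tau(x)=x^q$, and let $\phi:A\to K\{\tau\}$ be a Drinfeld module of rank $r$, so that $\phi_a$ is a polynomial of degree $|a|^r$. It has generic characteristic if the map sending $a$ to the linear coefficient of $\phi_a$ is injective, and then we view $F$ inside $K$. We write $\hhat$ for the canonical height of $\phi$ (see \cite{Den}, \cite{Poo} and Section~2). The following conjecture is due to Denis \cite{DenL}. In this generality it is Conjecture~4.1 of Ghioca's paper \cite{Ghi}.

\begin{conjecture}\label{C:Con}
There is $C>0$ such that $\hhat(x)\ge C/[K(x):K]$ for all non-torsion $x\in K^{\alg}$.
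\end{conjecture}

Ghioca \cite{Ghi} proved such an inequality with a constant which decays exponentially in the number of places of bad reduction of $K(x)$. This settles the conjecture for modules defined over a finite field. He also bounded $\hhat$ from below on the perfect closure $K^{\per}$, and studied local heights in \cite{Loc}. Over global fields, bounds of Dobrowolski's strength were found by Denis \cite{DenL} for the Carlitz module, and by Demangos \cite{Dem} and Bosser and Galateau \cite{BoGa} under hypotheses of complex multiplication or supersingular reduction. The paper \cite{BoGa} also gives a polynomial bound in general, and David and Pacheco \cite{DaPa} treat points in abelian extensions. We know of no published proof of Conjecture~\ref{C:Con} for a module which is not isomorphic to one defined over a finite field.

A valuation $v$ of $K$ is \emph{divisorial} if it comes from a prime divisor on a normal model of $K$. Write $\phi_t=\sum_{i=0}^da_i\tau^i$, and let $d_0$ be the largest $i\ge1$ for which $v(a_i)/(q^i-1)$ is minimal. The \emph{stable rank} of $\phi$ at $v$ is the integer $r_0$ with $q^{d_0}=|t|^{r_0}$. It is the rank of the reduction of a stable model.

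\begin{theorem}\label{T:main}
Let $\phi$ have generic characteristic and rank $r\ge2$. Assume that its stable rank is $1$ or $r-1$ at some divisorial valuation of $K$ which is trivial on $A$. Then there is $C>0$ such that
\begin{equation}\label{E:Lehmer}
\hhat(x)\ge\frac{C}{[K(x):K]_{\sep}}\qquad\text{for all non-torsion }x\in K^{\alg}.
\end{equation}
\end{theorem}

For example, let $A=\F_q[t]$ and $\phi_t=t+a_1\tau+\dots+a_r\tau^r$ with $a_i\in F[s]$. The theorem applies if $a_r$ has a root which is not a root of $a_{r-1}$. It also applies if $a_1$ is non-constant in $s$ and no $a_i$ has larger degree. In low rank we need only that $\phi$ is not isomorphic to a module over $F^{\alg}$. In the terminology of \cite{Ghi}, this means that its modular transcendence degree is at least $2$.

\begin{corollary}\label{C:rank3}
Let $\phi$ have generic characteristic and modular transcendence degree at least $2$. If $r\le3\,[\End(\phi)\otimes_AF:F]$, and in particular if $r\le3$, then \eqref{E:Lehmer} holds.
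\end{corollary}

The hypothesis on the stable rank serves only to make the analytic monodromy group large. We do not prove Conjecture~\ref{C:Con} in full. In particular, our method says nothing about global fields or finite characteristic.

We view $\phi$ as a family over a curve. In a fibre at $\infty$, the conjugates of a point of small height lie near the compact group $S\cong(F_\infty/A)^r$ (up to isogeny), on which monodromy acts. Sections~2 and~3 set this up. In Section~4 we turn the Poisson--Jensen formula on the curve into an inequality for a random walk on $S$. In Section~5 we deduce that the conjugates of a counterexample $x$ are well separated and almost invariant under monodromy. In Section~6 we show that they are then almost invariant under multiplication by a suitable prime $\pi$. This contradicts the separation of the conjugates of $x$ from those of $\phi_\pi(x)$.

Several tools are borrowed. Comparing a point with a prime multiple is Dobrowolski's idea, although we use no congruences. Discriminants and Fourier expansions at bad places are used in \cite{BaHs} and \cite{HiSi}. The random walk is a non-archimedean form of the discretization of Furstenberg and of Lyons and Sullivan \cite{LySu}. Lemma~\ref{L:weak} uses Maz'ya's truncation argument, and Lemma~\ref{L:spread} uses a Calder\'on--Zygmund stopping time.

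\section{Heights associated to a Drinfeld module}

From now on $\phi$ has generic characteristic. The letters $C$ and $c$ denote positive constants which do not depend on the points being considered.

A transcendence basis $\mathbf z=(z_1,\dots,z_n)$ of $K/\F_q$ defines, through the prime divisors of $\mathbb P^n$, a Weil height $h_{\mathbf z}$ on $K^{\alg}$ (see \cite[Section~3]{Ghi}). The canonical height is $\hhat(x)=\lim_j|t|^{-rj}h_{\mathbf z}(\phi_{t^j}(x))$.

Changing $\mathbf z$ changes heights by a bounded factor. Indeed, two bases define nef and big divisors $L,L'$ on a fixed projective model of $K$, and some $CL-L'$ is effective. On a suitable model of $K(x)$, the number $[K(x):\F_q(\mathbf z)]h_{\mathbf z}(x)$ equals $x^*\mathcal O(1)\cdot L^{n-1}$. As $x^*\mathcal O(1)$ is nef, we have $x^*\mathcal O(1)\cdot L'^{\,n-1}\le C^{n-1}x^*\mathcal O(1)\cdot L^{n-1}$. An isogeny multiplies canonical heights by its degree. Thus \eqref{E:Lehmer} is unaffected by a change of basis, by an isogeny, or by passing between $K$ and a finite extension.

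Let $|\cdot|_v$ be a nontrivial non-archimedean absolute value on an algebraically closed field containing $K$. We put $\|x\|_v=|a_d|_v^{1/(q^d-1)}|x|_v$, which amounts to making $\phi_t$ monic. Then
\begin{equation}\label{E:prod}
\|\phi_{t^n}(x)\|_v=\prod_{\zeta\in\phi[t^n]}\|x-\zeta\|_v .
\end{equation}
The local height is $G_v(x)=\lim_n|t|^{-rn}\log^+\|\phi_{t^n}(x)\|_v$.

Suppose that $v$ is trivial on $A$, and let $\delta_v$ be the least norm of a nonzero root of $\phi_t$. The product of the norms of these roots is $1$, so $\delta_v\le1$. The polynomial $\phi_t$ maps the disc $\|z\|_v\le\delta_v$ onto itself, and is an isometry on $\|z\|_v<\delta_v$. Hence all nonzero points of $\phi[t^n]$ have norm at least $\delta_v$. Define
\[
\langle x,x'\rangle_v=G_v(x)+G_v(x')-\log\max\{\|x-x'\|_v,\delta_v\}.
\]
If $\delta_v=1$, then $\langle x,\zeta\rangle_v=0$ for all torsion points $\zeta$.

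\begin{lemma}\label{L:psd}
The kernel $\langle\ ,\ \rangle_v$ is positive semidefinite.
\end{lemma}

\begin{proof}
If $\xi$ is a finitely supported complex measure of mass $0$, then
\[
-\iint\log\max\{\|x-x'\|_v,\delta_v\}\,d\xi\,d\bar\xi=\int_{\delta_v}^\infty\sum_{Q}|\xi(Q)|^2\,\frac{dR}{R}\ge0,
\]
where $Q$ runs over the closed discs of radius $R$. Taking suprema in \eqref{E:prod} over a disc of radius $\delta_v$ gives $\prod_\zeta\max\{\|x-\zeta\|_v,\delta_v\}=\max\{\|\phi_{t^n}(x)\|_v,\delta_v\}$. So the mean of $\log\max\{\|x-\zeta\|_v,\delta_v\}$ over $\phi[t^n]$ tends to $G_v(x)$, and equals $|t|^{-rn}\log\delta_v$ for $x\in\phi[t^n]$. For a general $\xi$, subtract the uniform measure of the same mass on $\phi[t^n]$ and let $n\to\infty$.
\end{proof}

\section{Examples of Drinfeld modules with big monodromy}

Assume that $\phi$ has modular transcendence degree at least $2$ and that $\phi[t]\subset K$. Choose a purely transcendental extension $K_1=F(y_1,\dots,y_m)\subset K$ over which $K$ has transcendence degree $1$. Extend $|\cdot|$ to $K_1$ by the Gauss norm, and let $\CC$ be the completion of $K_1^{\alg}$. The extension $K/K_1$ gives, after choosing a component, a nonsingular projective curve $\bar B$ over $\CC$. Let $B\subset\bar B$ be a nonempty affine open set over which $\phi$ is a Drinfeld module. Each $v\in\bar B(\CC)$ gives the absolute value $|\cdot|_v=\exp(-\ord_v)$, which is trivial on $A$.

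Analytic spaces are taken in the sense of Berkovich. We use the basic potential theory of curves (Dirichlet problem, maximum principle, Harnack's principle, Green's formula) as in \cite{Thu}. By Drinfeld's uniformization \cite{Dri}, a level $t$ structure maps $B^{\mathrm{an}}$ to $\Gamma_0\backslash\Omega^r$. Here $\Gamma_0$ is a congruence subgroup of $\SL(\Lambda)$, for a projective $A$-module $\Lambda$ of rank $r$. Let $\tilde B$ be a connected component of the pullback of $\Omega^r$. Its stabilizer $\Delta\subset\Gamma_0$ is the \emph{monodromy group}. It acts properly discontinuously on $\tilde B$, freely on $\CC$-points, with quotient $B^{\mathrm{an}}$.

Put $V=\Lambda\otimes F_\infty$ and $S=V/\Lambda$. Each nonzero $z\in V$ defines an invertible analytic function on $\tilde B$, and at each point $\Lambda$ becomes the period lattice. The exponential of $\phi$ then attaches to $w\in S$ an analytic function $e(w)$, with $e(\gamma w)(\gamma b)=e(w)(b)$ for $\gamma\in\Delta$. Let $Y_n$ be the nonsingular projective curve with function field $\CC(B)(\phi[t^n])$. Its part above $B$ is $\Delta_n\backslash\tilde B$, where $\Delta_n$ is the kernel of the action of $\Delta$ on $\Lambda/t^n\Lambda$.

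\begin{definition}\label{D:big}
We say that $\phi$ has \emph{big monodromy} if these choices can be made so that $\Delta$ contains a congruence subgroup of $\SL(\Lambda)$ and, in the case $r=2$, so that $\bar B$ is the compactification of $\Gamma_0\backslash\Omega^2$.
\end{definition}

Let $V^*$ be the Pontryagin dual of $V$, and $\Lambda^*\subset V^*$ that of $S$. We write $\chi_k$ for the character given by $k$, and $\hat f(k)=\int_S f\bar\chi_k$. Haar measures are normalized so that $\Lambda$ and $\Lambda^*$ have covolume $1$. We fix a norm $\|\cdot\|$ on $V^*$.

A point $b\in\tilde B$ defines a norm on $V$. If $z$ has least norm in $z+\Lambda$, then
\begin{equation}\label{E:exp}
|e(z)|_b=|z|_b\prod_{0<|\lambda|_b<|z|_b}\frac{|z|_b}{|\lambda|_b}\qquad(\lambda\in\Lambda).
\end{equation}
Put $g_b(w)=\log\|e(w)\|_b$. By \eqref{E:prod}, the integral $\int_S\log\|x-e(w)\|_b\,dw$ is multiplied by $|t|^r$ when $x$ is replaced by $\phi_t(x)$. It differs from $\log^+\|x\|_b$ by a bounded amount, so
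\begin{equation}\label{E:G}
\int_S\log\|x-e(w)\|_b\,dw=G_b(x),\qquad\int_Sg_b=0 .
\end{equation}
For $0\ne k\in V^*$, let $R_b(k)$ be the least value of $|z|_b$ with $\chi_k(z)\ne1$, and put
\begin{equation}\label{E:rho}
\rho_b(k)=\int_0^{R_b(k)}\vol\{|z|_b\le R\}\,\frac{dR}R\ \asymp\ \vol\{z\in V:|z|_b<R_b(k)\}.
\end{equation}
The implied constants do not depend on $b$. The function $\rho_b$ is locally constant, and $\rho_b(tk)=|t|^{-r}\rho_b(k)$. For $0\ne k\in\Lambda^*$ we have $\hat g_b(k)=-\rho_b(k)$. This is clear for large $k$, because $g_b$ is locally constant away from $0$ and equals $\log\|z\|_b$ near $0$. It follows for all $k$, since \eqref{E:prod} gives $\hat g_b(tk)=|t|^{-r}\hat g_b(k)$. For such $k$, the function $b\mapsto\rho_b(k)$ is harmonic, being a locally uniform limit of Riemann sums of harmonic functions.

Let $v\in\bar B\setminus B$, let $s$ be a local parameter at $v$, and put $\ell=\log|1/s|$. A \emph{cusp region} is a connected component of the preimage in $\tilde B$ of a small punctured disc $\{\ell>\ell_0\}$ around $v$.

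\begin{lemma}\label{L:cusp}
There is $R$ such that $\|e(w)\|_b\le R^{\ell(b)}$ for all $w$ and all $b$ near $v$. There are numbers $\delta'>\delta_v$, arbitrarily close to $\delta_v$, with the following property. If $\ell_0$ is large, the open subgroup $\{w\in S:\|e(w)\|_b<\delta'^{\,\ell(b)}\}$ is the same for all $b$ in a given cusp region.
\end{lemma}

\begin{proof}
Near $v$, a rational function $a$ satisfies $|a|_b=c_a|a|_v^{\ell(b)}$. The first assertion follows, since $e(w)$ has bounded orbit under $\phi_t$. For $\delta'>\delta_v$, the supremum of $\|\phi_{t^n}\|_v$ on the disc of radius $\delta'$ tends to infinity with $n$. Choose $n$ so that it exceeds $R$, and increase $\delta'$ slightly so that one monomial dominates. For large $\ell$, the equality $\|x\|_b=\delta'^{\,\ell}$ then implies $\|\phi_{t^n}(x)\|_b>R^\ell$. So $\|e(w)\|_b$ never equals $\delta'^{\,\ell(b)}$, and we conclude by connectedness.
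\end{proof}

\begin{proposition}\label{P:mono}
Under the hypothesis of Theorem~\ref{T:main}, $\phi$ has big monodromy after we replace $K$ by a commensurable field and $\phi$ by an isomorphic module.
\end{proposition}

\begin{proof}
A module over $F^{\alg}$ has stable rank $r$ at every valuation trivial on $A$. So the modular transcendence degree of $\phi$ is at least $2$.

Let $r=2$. The moduli point of $\phi$ is a generic point of the modular curve, with residue field $K_0\subset K$. Take for the $y_i$ a transcendence basis of $K/K_0$, and replace $K$ by $K_0(y_1,\dots,y_m)$. Then $\tilde B$ is the complement of a discrete set in $\Omega^2$, and $\Delta=\Gamma_0$.

Let $r\ge3$. After a finite extension and a conjugation, $\phi$ has stable reduction, of rank $r_0\in\{1,r-1\}$, at the given valuation. Take for the $y_i$ lifts of a transcendence basis of its residue field over $F$. The valuation then comes from a point $v\in\bar B\setminus B$. Let $\cD$ be a cusp region above $v$, with $\ell_0$ large, and let $\Delta_v$ be its stabilizer.

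\emph{Step 1. The norms on $\cD$.} At $b\in\cD$, choose an orthogonal $\F_q[t]$-basis $\omega_1,\dots,\omega_d$ of $\Lambda$ with nondecreasing norms. By \eqref{E:exp}, applied to the roots $e(\sum c_i\omega_i/t)$ with $c_i\in\F_q$, the Newton polygon of $\phi_t$ determines the $|\omega_i|_b$ one after another. The $q^{d_0}$ smallest roots have absolute values independent of $b$, and the others satisfy $\log|\zeta|_b\asymp\ell$. Hence $|\omega_i|_b$ is constant for $i\le d_0$, and $|\omega_i|_b\asymp\ell^{1/r_0}$ for $i>d_0$.

So the short vectors span a saturated $A$-submodule $\Lambda_0$ of rank $r_0$. By connectedness, $\Lambda_0$ and the norm on $V_0=\Lambda_0\otimes F_\infty$ do not depend on $b\in\cD$. Thus $\Delta_v$ acts on $\Lambda_0$ through a finite group.

Put $\Lambda_1=\Lambda/\Lambda_0$ and $V_1=V/V_0$. Apply Lemma~\ref{L:cusp} with $\alpha=\log(\delta'/\delta_v)$ small. The subgroup it provides is the image of an open ball of radius $R_b\asymp(\alpha\ell)^{1/r_0}$, and we may assume $|t|R_b<|\omega_{d_0+1}|_b$. Let $L_b$ be the image of this ball in $V_1$. Then $\Lambda_1+L_b$ does not depend on $b$. Neither does $L_b$, which is the largest $\F_q[[1/t]]$-module contained in $\Lambda_1+L_b$. So $\Delta_v$ acts on $\Lambda_1$ through a finite group, and the quotient norm on $V_1$ is comparable to $\ell^{1/r_0}$ times a fixed norm. The elements acting trivially on $\Lambda_0$ and $\Lambda_1$ form a subgroup $U\subset\Hom_A(\Lambda_1,\Lambda_0)$ of finite index in $\Delta_v$.

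\emph{Step 2. The group $U$ has finite index in $\Hom_A(\Lambda_1,\Lambda_0)$.} Let $b_\ell\in\cD$ lie above the Gauss point of the disc $|s|\le\exp(-\ell)$, and fix $\ell_1>\ell_0$. The value at $b_\ell$ of a $\Delta_v$-invariant subharmonic function is convex in $\ell$.

Suppose $r_0=r-1$. Fix $0\ne\bar\lambda\in\Lambda_1$ and let $\lambda$ be any lift. The function $-\log\min_{\gamma\in\Delta_v}|\gamma\lambda|_{b_\ell}$ is convex and tends to $-\infty$, so it is strictly decreasing. Hence for some $\ell\in[\ell_1,\ell_1+1]$ the minimum is not the norm of a vector of $V_0$. By orthogonality it is then the quotient norm of some $\gamma\bar\lambda$, which is bounded independently of the lift. So the orbit of $\lambda$ meets a fixed ball for $|\cdot|_{b_{\ell_1}}$. Therefore $U$ has finitely many orbits on $\lambda+\Lambda_0$, as required.

Suppose $r_0=1$. Fix a nontrivial character $\bar k$ of $V_0/\Lambda_0$ and let $k\in\Lambda^*$ be any extension. By \eqref{E:rho} and Step~1, the convex function $\max_{\gamma\in\Delta_v}\rho_{b_\ell}(\gamma k)$ tends to $0$, so it is nonincreasing. On the other hand, $\rho_{b_\ell}\asymp\ell\|\cdot\|^{-r}$ on $V_0^\perp$. Hence there is $\ell_2>\ell_1$ such that $\rho_{b_{\ell_2}}>\rho_{b_{\ell_1}}$ on a conic neighbourhood of $V_0^\perp\setminus\{0\}$. A vector $\gamma k$ attaining the maximum at $\ell_1$ lies outside this neighbourhood, so its norm is bounded in terms of $\bar k$. Therefore $U$ has finitely many orbits on the extensions of $\bar k$, as required.

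\emph{Step 3. Conclusion.} An endomorphism of $\phi$ multiplies periods by a constant, so it preserves $\Lambda_0$. The degree of the field $\End(\phi)\otimes F$ therefore divides $r_0$ and $r$, and $\End(\phi)=A$. By Pink \cite[Theorem~0.1]{Pin}, the Galois image in $\GL_r(F_{\mathfrak p})$ is then open, for $\mathfrak p\mid t$. The closure of $\Delta$ is the geometric Galois image, a normal subgroup, and it contains $U$. So the Zariski closure of $\Delta$ contains $\SL_r$, and $\Delta$ is irreducible on $\Lambda\otimes F$.

Hence some $r$ conjugates of $\Lambda_0\otimes F$ are the coordinate hyperplanes, or the coordinate axes, of a basis. In this basis $\Delta$ contains the elementary matrices $e_{ij}(a)$ for all $i\ne j$ and all $a$ in an additive subgroup $I\subset A$ of finite index. Taking commutators, the same holds for the additive group $J$ generated by $I\cdot I$. For $a\in I$, multiplication by $a$ gives an element of the finite group $\Hom(A/I,A/J)$. This element vanishes for some $a\ne0$, and then $aA\subset J$. By Tits \cite{Tit}, the matrices $e_{ij}(aA)$ generate a group containing the normal elementary subgroup of level $a^2$. By Bass, Milnor and Serre \cite{BMS}, the latter is the principal congruence subgroup of level $a^2$.
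\end{proof}

\section{A Poisson--Jensen inequality}

From now on $\phi$ has big monodromy. Choose a disc in $B^{\mathrm{an}}$ which splits completely in $\tilde B$. In one of its lifts, take the Gauss points $o$ and $o'$ of two concentric smaller discs, with $o$ of type $2$ and the radius of $o'$ equal to $\exp(1)$ times that of $o$. We write $g=g_o$ and $\rho=\rho_o$, and we give $S$ the metric $\|e(w-w')\|_o$.

Let $u_n$ be the continuous function on $Y_n^{\mathrm{an}}$ which is harmonic outside the image of $\Delta o$, equals $1$ at the image of $o$, and equals $0$ at the other points of the image of $\Delta o$. We also view $u_n$ on $\tilde B$. It is the trace of $u_{n+1}$, and $u_0=1$. So the $u_n$ decrease to a function $u$, harmonic outside $\Delta o$. It is continuous, because each $u_n$ is constant on the inner discs and affine on the annuli between $\gamma o$ and $\gamma o'$. We have $\sum_{\gamma\in\Delta_n}u\circ\gamma\le u_n$. The left side solves the same Dirichlet problem as $u_n$, since bounded harmonic functions extend over punctures. So equality holds.

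Put $c_\gamma=u(\gamma o')$. These numbers are positive by the minimum principle, and their sum is $1$. Green's formula for $u_n$ and $u_n\circ\gamma$ gives $c_\gamma=c_{\gamma^{-1}}$. For a function $f$ on $S$ or on $V^*$ we define
\[
Pf=\sum_{\gamma\in\Delta}c_\gamma\,f\circ\gamma .
\]
This operator commutes with the Fourier transform.

For $y\in Y_n(\CC)$ above $v\in\bar B(\CC)$, let $|\cdot|_y$ be the corresponding extension of $|\cdot|_v$. Let $\omega(y)$ be $u_n(y)$ times the ramification index. Then $\sum_{y|v}\omega(y)=1$, and these weights are compatible as $n$ varies. The outgoing slope of $u_n$ at $\gamma o$ is $u_n(\gamma o')-u_n(\gamma o)$. So Green's formula gives, for every nonzero rational function $f$ on $Y_n$,
\begin{equation}\label{E:Jensen}
\log|f|_o-\sum_\gamma c_\gamma\log|f|_{\gamma o}=\sum_y\omega(y)\log|f|_y .
\end{equation}

Let $X\subset K^{\alg}$ be a nonempty finite set of non-torsion points, stable under $\operatorname{Aut}(K^{\alg}/K)$. Put
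\[
D=\#X,\qquad H=\sum_{x\in X}\hhat(x),\qquad H_0=\sum_{v\in\bar B(\CC)}\sum_{x\in X}G_v(x),\qquad\Psi(w)=\sum_{x\in X}\log\|x-e(w)\|_o .
\]
Absolute values are extended to algebraic closures in any way; sums over $X$ do not depend on the choice. We have
\begin{equation}\label{E:small}
H_0\le CH,\qquad\sum_{x\in X}G_o(x)\le CH .
\end{equation}
For the first inequality, compute $\hhat$ with a transcendence basis containing $t,y_1,\dots,y_m$. For the second, note that $o$ induces a divisorial valuation on $K$, as its residue field has transcendence degree $m+1$. We can therefore use a basis for which it lies above $z_1=0$.

For $w\in t^{-n}\Lambda/\Lambda$ define
\[
\cK(w)=\sum_y\omega(y)\langle0,e(w)\rangle_y,\qquad\Theta(w)=\sum_y\omega(y)\sum_{x\in X}\langle x,e(w)\rangle_y ,
\]
and put $Z=\cK(0)=-\sum_v\log\delta_v$.

\begin{proposition}\label{P:PJ}
The functions $\cK$ and $\Theta$ extend continuously to $S$. Put $\kappa=\hat\cK$.

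a) We have $\kappa\ge0$, $\kappa(0)=0$, $\sum\kappa=Z$, and $(1-P)\rho=\kappa$ on $\Lambda^*\setminus\{0\}$.

b) We have $(1-P)\Psi\le H_0-\Theta$ almost everywhere.

c) We have $\hat\Theta=\kappa\beta$ for a function $\beta$ with $\sum\kappa|\beta|^2\le(Z+2H_0)D$. If $r=2$, we can take $\beta$ to be $\Delta$-invariant.
\end{proposition}

\begin{proof}
We first show that $\cK$ is continuous at $0$. Fix $v$ with $\delta_v<1$, and take $\delta'$ and $\ell_0$ as in Lemma~\ref{L:cusp}. For a cusp region $\cD$, the sum $\sum_{\gamma b\in\cD}u(\gamma b)$ defines a bounded harmonic function on the punctured disc. It is therefore a constant $\omega(\cD)$, and $\sum_{\cD}\omega(\cD)=1$. For $w\ne0$,
\[
\log\delta_v\le\sum_{y|v}\omega(y)\log\|e(w)\|_y=\lim_{\ell(b)\to\infty}\sum_\gamma u(\gamma b)\frac{\log\|e(w)\|_{\gamma b}}{\ell(b)} .
\]
The fraction is always at most $\log R$. On any given finite set of cusp regions it is at most $\log\delta'$, once $w$ is near $0$. Hence the middle term tends to $\log\delta_v$ as $w\to0$, as required.

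The product formula for the discriminant of $X$ gives $\sum_v\sum_{x\ne x'}\log\|x-x'\|_v=0$. Hence $\sum_v\sum_{x,x'}\langle x,x'\rangle_v\le(Z+2H_0)D$. By Lemma~\ref{L:psd}, $\cK$ is positive definite, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{E:CS}
\Bigl|\int\Theta\,d\xi\Bigr|^2\le(Z+2H_0)D\iint\cK(w-w')\,d\xi(w)\,d\bar\xi(w')
\end{equation}
for finitely supported $\xi$. Being positive definite and continuous at $0$, $\cK$ is uniformly continuous, and by \eqref{E:CS} so is $\Theta$. Thus both extend to $S$, and $\kappa\ge0$ has sum $Z$. By continuity \eqref{E:CS} holds for all measures. Applying it to trigonometric polynomials gives the first assertion of c).

A $q$-power of $\prod_x(x-e(w))$ is a nonzero rational function on $Y_n$. Applying \eqref{E:Jensen} to it and to $a_d$, we get $\Psi(w)\le P\Psi(w)+H_0-\Theta(w)$ on the dense set $\bigcup_nt^{-n}\Lambda/\Lambda$. Now $\Psi:S\to[-\infty,\infty)$ is continuous and $P\Psi$ is upper semicontinuous. This proves b). In the same way $(1-P)g\le-\cK$. The left side has integral $0$ and $\kappa(0)\ge0$. So $\kappa(0)=0$ and equality holds almost everywhere, which proves a).

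Finally, let $r=2$. The points with $\delta_v<1$ are the cusps of the modular curve. For all large $\ell_0$ the cusp regions above them are horoballs, one for each line $l\subset\Lambda\otimes F$ (see \cite{Gek}). So $l$ determines a place $y_l$ of $\bigcup_n\CC(Y_n)$. We get $\cK=\sum_l\omega(\cD_l)\cK_l$ and $\Theta=\sum_l\omega(\cD_l)\Theta_l$, where $\cK_l$ and $\Theta_l$ are defined using $y_l$ alone. These functions are continuous by the argument above, and they depend equivariantly on $l$. A torsion point $e(w)$ with $w\in l$ is integral at $y_l$ on the stable model, that is, $\|e(w)\|_{y_l}\le\delta_v$. So $\cK_l$ and $\Theta_l$ are invariant under translation by $F_\infty l$. A nonzero $k\in\Lambda^*$ is trivial on $F_\infty l$ for exactly one $l$. We can take $\beta(k)=\hat\Theta_l(k)/\hat\cK_l(k)$, with $0/0=0$, and this is invariant.
\end{proof}

\begin{lemma}\label{L:gap}
The operator $P$ has norm less than $1$ on $\ell^2(\Lambda^*\setminus\{0\})$, and hence on the functions of mean $0$ in $L^2(S)$.
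\end{lemma}

\begin{proof}
The orbits of $\Delta$ in $V^*\setminus\{0\}$ are unbounded. By compactness, there is a finite subset of $\Delta$ which contains, for each $k\ne0$, an element with $\rho(\gamma k)\le\rho(k)/4$. Hence $\sum_\gamma c_\gamma\bigl(1-\sqrt{\rho(\gamma k)/\rho(k)}\bigr)^2\ge2c$. As $P\rho\le\rho$ on $\Lambda^*\setminus\{0\}$, we get $P\sqrt\rho\le(1-c)\sqrt\rho$. Since $P$ is symmetric, Schur's test applies.
\end{proof}

In particular $\rho=(1-P)^{-1}\kappa$, so $Z>0$. Define $E$ on $\Lambda^*\setminus\{0\}$ and $\Psi_E\in L^2(S)$ by
\[
\rho E=(1-P)^{-1}(\kappa\beta),\qquad\Psi_E=-(1-P)^{-1}\Theta .
\]
Thus $\hat\Psi_E=-\rho E$. If $r=2$, then $E=\beta$ is $\Delta$-invariant.

\begin{lemma}\label{L:energy}
Let $\rho_1=\min\{\rho,1\}$ and $W=\rho\cdot(1-P)\rho_1$. The function $W$ on $V^*\setminus\{0\}$ is continuous and nonnegative, it is positive where $\rho\ge1$, and $\int W=Z$. For every integer $N$, with $\eps_N=|t|^{-rN}$,
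\begin{multline}\label{E:energy}
\eps_N\sum_{k\ne0}W(t^{-N}k)|E(k)|^2\\
+\eps_N\sum_{k\ne0}\sum_\gamma c_\gamma\,\rho_1(t^{-N}k)\rho(t^{-N}\gamma k)\,|E(\gamma k)-E(k)|^2\le(Z+2H_0)D .
\end{multline}
\end{lemma}

\begin{proof}
The series $P\rho_1$ converges uniformly, so $W$ is continuous. It is nonnegative at the points $t^{-N}k$ with $k\in\Lambda^*$, which are dense. It is positive where $\rho\ge1$, because orbits are unbounded.

The number $E(k)$ is the mean of the numbers $E(\gamma k)$ and $\beta(k)$, with weights $c_\gamma\rho(\gamma k)$ and $\kappa(k)$ of total $\rho(k)$. The formula for the variance gives
\[
(1-P)(\rho|E|^2)(k)+\sum_\gamma c_\gamma\rho(\gamma k)|E(\gamma k)-E(k)|^2\le\kappa(k)|\beta(k)|^2 .
\]
Here $\rho|E|^2\le(1-P)^{-1}(\kappa|\beta|^2)$ by Cauchy--Schwarz, so $\rho|E|^2\in\ell^2$. Multiply by $\rho_1(t^{-N}k)$, sum over $k$, and use the symmetry of $P$. This gives \eqref{E:energy}.

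In the same way, $\eps_N\sum_kW(t^{-N}k)=\sum_k\kappa(k)\rho_1(t^{-N}k)$, which tends to $Z$ as $N\to\infty$. By Fatou's lemma, $\int W\le Z$. For equality we must bound the tails of these Riemann sums uniformly. At infinity, $W\le\rho^2$ suffices. Near $0$, let $Q(R)=\sum_{\|\gamma\|\ge R}c_\gamma$. The shell $\|k\|\asymp|t|^{-j}$ contributes at most $CQ(c|t|^j)$ to each Riemann sum. Each $\gamma$ satisfies $\|\gamma k\|\ge c\|\gamma\|\|k\|$ on a fixed proportion of the shell, so the integral of $W$ over it is at least $cQ(C|t|^j)$. As $\int W<\infty$, the series $\sum_jQ(|t|^j)$ converges, and we are done.
\end{proof}

For $x\in X$, choose $w_x\in S$ so that $\|x-e(w_x)\|_o$ is minimal. Then $\|x-e(w)\|_o$ is the maximum of $\|x-e(w_x)\|_o$ and $\|e(w-w_x)\|_o$. By \eqref{E:G},
\begin{equation}\label{E:dist}
G_o(x)\ge c\min\{1,\|x-e(w_x)\|_o\}^r .
\end{equation}
Let $\mu$ be the sum of the unit masses at the points $w_x$. Put $\Psi_0=g*\mu$ and $\Phi=\Psi_0-\Psi_E$, so that $\hat\Phi=\rho\,(E-\hat\mu)$.

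\begin{lemma}\label{L:weak}
There is a real number $M$ such that $\vol\{|\Phi-M|>\lambda\}\le CH/\lambda$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
The function $\Psi-\Psi_0$ is nonnegative, and its integral is at most $CH$ by \eqref{E:G} and \eqref{E:small}. So it suffices to treat $\Phi_1=\Psi-\Psi_E$. The function $(1-P)\Phi_1$ has mean $0$ and is at most $H_0$, so its $L^1$ norm is at most $2H_0$. Let $M$ be a median of $\Phi_1$, and let $f=\min\{(\Phi_1-M)^+,\lambda\}$. Since $f$ is a nondecreasing $1$-Lipschitz function of $\Phi_1$,
\[
\int f\,(1-P)f=\frac12\sum_\gamma c_\gamma\int(f-f\circ\gamma)^2\le\int f\,(1-P)\Phi_1\le2\lambda H_0 .
\]
By Lemma~\ref{L:gap}, the variance of $f$ is at most $C\lambda H$. As $f$ vanishes on at least half of $S$, the variance is at least $\frac12\lambda^2\vol\{f=\lambda\}$. The same argument applies to $-\Phi_1$.
\end{proof}

\section{The conjugates of points of small height}

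In this section $X$ runs through a sequence of sets as above with $H\to0$, and limits are taken along this sequence. Let $N$ be an integer and $X'$ a subset of $X$, both depending on $X$. We call $(N,X')$ \emph{separated} if
\[
N\to\infty,\qquad H=o(\eps_ND),\qquad\#X'=D-o(D),
\]
and if $|t|^N\|e(w_x-w_{x'})\|_o\to\infty$ uniformly for $x\in X'$ and $x'\in X\setminus\{x\}$. For a compact set $\cC\subset V^*$ and a function $f$ on $\Lambda^*$, put
\[
\|f\|_{\cC}^2=\frac{\eps_N}{D}\sum_{t^{-N}k\in\cC}|f(k)|^2 .
\]
We write $\mu'$ for the sum of the unit masses at the points $w_x$ with $x\in X'$.

\begin{theorem}\label{T:sep}
a) A separated pair $(N,X')$ exists.

b) Let $(N,X')$ be any separated pair, let $f=\widehat{\mu'}$, and let $\cC\subset V^*$ be compact and open. Then $\|f\|_{\cC}^2\to\vol\cC$, and $\|f\circ\gamma-f\|_{\cC}\to0$ for each $\gamma\in\Delta$. If $0\notin\cC$, then $\|f-E\|_{\cC}\to0$.
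\end{theorem}

The proof needs two lemmas. Let $S=S_0\supset S_1\supset\cdots$ be the distinct balls around $0$. The indices $[S_{j-1}:S_j]$ are bounded. The function $g$ is a constant minus a positive combination of the characteristic functions of the $S_j$. So $\rho$ is constant on $S_j^\perp\setminus S_{j-1}^\perp$, and it is comparable to $\vol S_j$ there.

Put $n_j=D\vol S_j$. For a function $f$ on $S$, put $\nabla_jf(w,z)=f(w)-f(w+z)$ on $S\times S_j$, which carries its Haar probability measure. By \eqref{E:energy}, the sum of $|E|^2$ over the shell $\eps_N\le\rho<\eps_{N-1}$ is at most $CD/\eps_N$. Summing over shells gives
\begin{equation}\label{E:osc}
\|\nabla_j\Psi_E\|_2^2=2\sum_{k\notin S_j^\perp}\rho(k)^2|E(k)|^2\le Cn_j .
\end{equation}
On a coset $Q$ of $S_j$, only the points $w_x\in Q$ contribute to $\nabla_j\Psi_0$. Each contribution has bounded mean square on $Q\times S_j$, since $g$ has a logarithmic singularity. Hence
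\begin{equation}\label{E:osc0}
\int_{Q\times S_j}|\nabla_j\Psi_0|^2\le C\mu(Q)^2\vol Q .
\end{equation}

\begin{lemma}\label{L:spread}
Let $H\le1$ and $T\ge1$. Let $J$ be the largest index with $n_J\ge T$, or $0$ if there is none. For all but $CT^{-1/4}D$ of the $x\in X$, we have $\mu(w_x+S_J)\le CT$.
\end{lemma}

\begin{proof}
The functions $\Xi_j(w)=\mu(w+S_j)/n_j$ form a martingale with $\Xi_0=1$. Let $1\le j\le J$, and let $\Omega_j=\{\Xi_{j-1}\le2\}$. Since $\hat\Psi_0=-\rho\hat\mu$, the function $n_j(\Xi_j-\Xi_{j-1})$ is a bounded multiple of the difference between the averages of $\Psi_0$ over $w+S_j$ and $w+S_{j-1}$. So
\[
n_j\int_{\Omega_j}|\Xi_j-\Xi_{j-1}|\le C\int_{\Omega_j\times S_{j-1}}|\nabla_{j-1}\Psi_0| .
\]
By \eqref{E:osc} and Lemma~\ref{L:weak}, the integrand on the right exceeds $n_j^{3/4}$ on a set of measure at most $Cn_j^{-1/2}$. By \eqref{E:osc0}, its $L^2$ norm on $\Omega_j\times S_{j-1}$ is at most $Cn_j$. So the integral is at most $Cn_j^{3/4}$.

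Let $\Xi^*$ be the martingale stopped when it first exceeds $2$, or at time $J$. As the $n_j$ decrease geometrically, $\|\Xi^*-1\|_1\le C\sum_{j\le J}n_j^{-1/4}\le CT^{-1/4}$. Therefore
\[
\int_{\Xi_J\le2}\Xi_J\ge\int_{\Xi^*\le2}\Xi^*\ge1-CT^{-1/4}.
\]
Since $n_J\le CT$, this is the assertion.
\end{proof}

For a locally constant function $\psi$ on $V^*$ with compact support, Poisson summation shows that
\begin{equation}\label{E:Poisson}
\psi_N(w)=\eps_N\sum_k\psi(t^{-N}k)\chi_k(w)
\end{equation}
is bounded independently of $N\ge0$. For large $N$, it equals $\int\psi$ if $|t|^N\|e(w)\|_o$ is small enough, and $0$ if $|t|^N\|e(w)\|_o$ is large enough.

\begin{lemma}\label{L:cluster}
Suppose that $N\to\infty$ and $T^4H=o(\eps_ND)$. Let $X'\subset X$ be a disjoint union of sets $X_i$ of sizes $m_i\le T$. Assume, uniformly for $x\in X_i$, that $|t|^N\|e(w_x-w_{x'})\|_o$ tends to $0$ for $x'\in X_i$ and to $\infty$ for $x'\in X\setminus X_i$. Then for real $\psi$ as above with $\psi(0)=0$,
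\[
\eps_N\sum_k\psi(t^{-N}k)|E(k)|^2=\sum_im_i^2\int\psi+\eps_N\sum_k\psi(t^{-N}k)|E(k)-\widehat{\mu'}(k)|^2+o(D).
\]
\end{lemma}

\begin{proof}
By \eqref{E:Poisson}, the sums $\eps_N\sum\psi(t^{-N}k)|\widehat{\mu'}|^2$ and $\eps_N\sum\psi(t^{-N}k)\hat\mu\,\overline{\widehat{\mu'}}$ both eventually equal $\sum m_i^2\int\psi$. So it suffices to show that $\eps_N\sum\psi(t^{-N}k)(E-\hat\mu)\overline{\widehat{\mu'}}=o(D)$. By Parseval's formula this sum is $\eps_N^{-1}\int\Phi\bar\varphi$, where $\varphi=\mu'*(\psi/\rho)_N$.

Choose $S_j$ of volume $O(\eps_N)$ containing the support of $(\psi/\rho)_N$. Let $\Omega$ be the union of the cosets $w_x+S_j$ with $x\in X'$, so that $\vol\Omega\le C\eps_ND$. Each of these cosets contains the points $w_x$ of exactly one $X_i$, and no others. The function $\varphi$ is supported on $\Omega$, is bounded by $CT$, and has mean $0$ on each coset. By \eqref{E:osc} and \eqref{E:osc0}, $\int_{\Omega\times S_j}|\nabla_j\Phi|^2\le CT\eps_ND$. Lemma~\ref{L:weak} now gives, for any $\lambda>0$,
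\[
\Bigl|\int\Phi\bar\varphi\Bigr|\le CT\int_{\Omega\times S_j}|\nabla_j\Phi|\le CT\Bigl(\lambda\eps_ND+\sqrt{T\eps_ND\cdot H/\lambda}\Bigr).
\]
For $\lambda=\bigl(TH/(\eps_ND)\bigr)^{1/3}$ this is $o(\eps_ND)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sep}.]
a) Let the integer $T$ tend to infinity so slowly that $T^4|t|^{2rT^3}H\to0$. Take $J$ as in Lemma~\ref{L:spread}, and discard the $o(D)$ exceptional points. Let $N_0\ge0$ be least such that the ball of radius $|t|^{-N_0}$ lies in $S_J$. Then $\eps_{N_0}D\ge c$.

At most $CTD$ pairs of the remaining points lie in a common coset of $S_J$. So for some $0\le i<T^2$, putting $N=N_0+(2i+1)T$, at most $CD/T$ pairs have distance in $(|t|^{-N-T},|t|^{-N+T}]$. Discard the points of these pairs as well. What is left splits into classes $X_i$ as in Lemma~\ref{L:cluster}, of sizes $m_i\le CT$, with $\sum m_i=D-o(D)$.

Given $\eta>0$, choose $\psi$ with $0\le\psi\le W$ and $\int\psi\ge Z-\eta$. Lemma~\ref{L:cluster} and \eqref{E:energy} give $(Z-\eta)\sum m_i^2\le ZD+o(D)$. As $\eta$ is arbitrary, $\sum(m_i^2-m_i)=o(D)$. We take for $X'$ the union of the classes with $m_i=1$.

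b) The first assertion follows from \eqref{E:Poisson}. Suppose $0\notin\cC$. Adding a constant to $N$ preserves separation and rescales $\cC$, so we may assume that $\rho\ge1$ on $\cC$. Choose $\psi$ as in a), and such that $\psi\ge c$ on $\cC$ with $c>0$ independent of $\eta$. Lemma~\ref{L:cluster} with $T=1$ and \eqref{E:energy} give
\[
c\,\|E-f\|_{\cC}^2+c'\,\|E\circ\gamma-E\|_{\cC}^2\le\eta+o(1),
\]
where $c'>0$ depends only on $\gamma$ and $\cC$. So both norms tend to $0$, for every such $\cC$. Hence $\|f\circ\gamma-f\|_{\cC}\to0$. By the first assertion, a small neighbourhood of $0$ contributes little, so this also holds when $0\in\cC$.
\end{proof}

\section{Lehmer inequality for Drinfeld modules}

By Proposition~\ref{P:mono}, Theorem~\ref{T:main} is a consequence of the next result.

\begin{theorem}\label{T:big}
If $\phi$ has big monodromy, then \eqref{E:Lehmer} holds.
\end{theorem}

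We use two known facts about a congruence subgroup $\Gamma'$ of $\SL_n(A)$, where $n\ge2$.

\begin{Fact}[Property $(\tau)$]\label{F:tau}
There are a finite set $\Sigma\subset\Gamma'$ and a constant $C$ with the following property. In any unitary representation of $\Gamma'$ which is trivial on a congruence subgroup, the squared distance from a vector $f$ to the invariant vectors is at most $C\sum_{\gamma\in\Sigma}\|\gamma f-f\|^2$.
\end{Fact}

For $n\ge3$ this follows from Kazhdan's property (T) (see \cite[Chapter~1]{BHV}). For $n=2$, Drinfeld's theorem \cite{Pet} gives a spectral gap in $L^2(\Gamma''\backslash\SL_2(F_\infty))$ which is uniform in the congruence subgroup $\Gamma''$. The statement follows because induction preserves weak containment (see \cite[Appendix~F]{BHV}).

\begin{Fact}\label{F:erg}
The group $\Gamma'$ acts ergodically on $F_\infty^n$.
\end{Fact}

This follows from the Howe--Moore theorem \cite{HoMo}, since stabilizers of nonzero vectors in $\SL_n(F_\infty)$ are not compact.

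For a point $x$, put $D(x)=[K^{\per}(x):K^{\per}]=[K(x):K]_{\sep}$ and $H(x)=D(x)\hhat(x)$.

\begin{lemma}\label{L:descent}
Let $\pi\in A$ be non-constant and let $L=K^{\per}(\phi[\pi])$. For every non-torsion $x$ there is a non-torsion $x'$ with $H(x')\le[L:K^{\per}]H(x)$ and $D(x')\le\frac12|\pi|^rD(\phi_\pi(x'))$.
\end{lemma}

\begin{proof}
Let $x_i=\phi_{\pi^i}(x)$ and $\nu_i=D(x_i)/D(x_{i+1})$, so that $H(x_{i+1})=H(x_i)|\pi|^r/\nu_i$. Eventually $\nu_i=1$. Take $x'=x_j$, where $j$ is the first index with $\nu_j\le\frac12|\pi|^r$.

The fields $L_i=L\cap K^{\per}(x_i)$ decrease. If $L_i=L_{i+1}$, then $\nu_i=[L(x_i):L(x_{i+1})]$, which is the order of a subgroup of $\phi[\pi]$. For $i<j$ this forces $\nu_i=|\pi|^r$, and $H$ does not change. There are at most $\log_2[L:K^{\per}]$ other indices $i<j$, and at each of them $H$ at most doubles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:big}.]
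Choose coordinates in which $\Lambda^*=A^{r-1}\oplus\mathfrak a\subset A^r$ for an ideal $\mathfrak a$. There is a nonzero ideal $\mathfrak n\subset\mathfrak a$ such that $\Delta$, acting on $V^*$, contains the principal congruence subgroup $\Gamma\subset\SL_r(A)$ of level $\mathfrak n$. Fix $\pi\equiv1\pmod{\mathfrak n}$ which generates a prime ideal, with $|\pi|>100r$.

Suppose the theorem is false. By Lemma~\ref{L:descent}, there is a sequence of Galois orbits $X$ of non-torsion points with $H\to0$, on which $\phi_\pi$ is at most $\frac12|\pi|^r$ to $1$. The sets $X$ and $\phi_\pi(X)$ are disjoint, since their points have different heights. Apply Theorem~\ref{T:sep}~a) to their union. By \eqref{E:small} and \eqref{E:dist}, all but $o(D)$ of the $x\in X$ satisfy $\|x-e(w_x)\|_o=o(|t|^{-N})$. For these, $\pi w_x$ lies within $o(|t|^{-N})$ of $w_{\phi_\pi(x)}$. After discarding $o(D)$ points, we obtain a separated pair $(N,X')$ for $X$ such that, uniformly for $x,x'\in X'$,
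\begin{equation}\label{E:apart}
\begin{aligned}
&|t|^N\|e(\pi w_x-w_{x'})\|_o\to\infty,\\
&|t|^N\|e(\pi w_x-\pi w_{x'})\|_o\to\infty\quad\text{if }\phi_\pi(x)\ne\phi_\pi(x').
\end{aligned}
\end{equation}
Let $f=\widehat{\mu'}$, extended by zero to $A^r$. Let $\sigma_i$ multiply the $i$-th coordinate by $\pi$. It preserves $\Lambda^*$, so it also acts on $S$ by duality.

\begin{Claim}\label{C:Hecke}
For $j\ne i$ and every compact $\cC$, we have $\|(f\circ\sigma_i-f)1_{\pi\nmid k_j}\|_{\cC}\to0$.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{C:Hecke}.]
By Theorem~\ref{T:sep}~b), a thin neighbourhood of the hyperplane $k_j=0$ contributes little. So we consider only compact sets disjoint from it.

We begin with a local observation. At a prime $\mathfrak p\ne\pi A$, and in any dimension at least $2$, a vector $k$ is carried to $\sigma_ik$ by a $\mathfrak p$-integral matrix of determinant $1$ congruent to $1$ modulo $\mathfrak n$. Indeed, compose $\sigma_i$ with a matrix which fixes $k$ and multiplies a complementary basis vector by $\pi^{-1}$.

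Let $r=2$ and $\pi\nmid k_j$. Then $k$ and $\sigma_ik$ are equivalent at $\pi$ too, as both are unimodular there. The elements of $\SL_2(F)$ carrying $k$ to $\sigma_ik$ form a coset of $\mathbb G_a(F)$. By strong approximation, one of them lies in $\Gamma$. Thus $E(\sigma_ik)=E(k)$, and the claim follows from Theorem~\ref{T:sep}~b).

Let $r\ge3$. Write $k=(k',m)$ with $m=k_j$. Let $\mathcal F$ be a compact open fundamental domain for $\mathfrak nA^{r-1}$ in $F_\infty^{r-1}$. Put $f_1(k',m)=f(k'',m)$, where $k''\in m\mathcal F$ and $k''\equiv k'\pmod{m\mathfrak n}$. For $t^{-N}k$ in a fixed compact set, the passage from $k'$ to $k''$ uses one of finitely many transvections in $\Gamma$. So $\|f_1-f\|_{\cC}\to0$ for every $\cC$. Hence $\|f_1\circ\gamma-f_1\|_{\cC}\to0$ for each $\gamma$ in the principal congruence subgroup $\Gamma'\subset\SL_{r-1}(A)$ of level $\mathfrak n$, acting on $k'$.

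For each $m$, regard $f_1(\cdot,m)$ as a function on $(A/m\mathfrak n)^{r-1}$, and let $f_2(\cdot,m)$ be its average under $\Gamma'$. Applying Fact~\ref{F:tau} and summing over $m$, we get $\|f_2-f\|_{\cC}\to0$ for every $\cC$. If $\pi\nmid m$, then $k'$ and $\sigma_ik'$ lie in the same $\Gamma'$-orbit modulo $m\mathfrak n$, by the local observation and strong approximation. So $f_2(\sigma_ik)=f_2(k)$, and the claim follows.
\end{proof}

\begin{Claim}\label{C:classes}
For each nonzero class $a\in\Lambda^*/\pi\Lambda^*$ and each compact open $\cC$, we have $\|f1_a\|_{\cC}^2\le\vol\cC/(|\pi|^r-1)+o(1)$.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{C:classes}.]
Pass to a subsequence along which all the measures $\cC\mapsto\|f1_a\|_{\cC}^2$ converge. By Theorem~\ref{T:sep}~b), the limits add up to Haar measure and are permuted by $\Gamma$. By Fact~\ref{F:erg} for level $\pi\mathfrak n$, each limit has constant density. Finally, $\Gamma$ is transitive on the nonzero classes.
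\end{proof}

Let $\mu_1$ be the average of the translates of $\mu'$ by $S[\pi]$, and let $\mu_2=\mu'-\mu_1$. Then $\hat\mu_2$ vanishes on $\pi\Lambda^*$ and equals $f$ elsewhere. We estimate $\hat\mu_2\circ\sigma_i-\hat\mu_2$. The $k$ with $\pi\nmid k_j$ are covered by Claim~\ref{C:Hecke}. When $\pi\mid k_j$, the vector $k$ lies in one of $|\pi|^{r-1}$ classes and $\sigma_ik$ in one of $|\pi|^{r-2}$ classes, the zero class included. Also $\vol(\sigma_i\cC)=|\pi|\vol\cC$. So Claim~\ref{C:classes} gives
\begin{equation}\label{E:L2}
\|\hat\mu_2\circ\sigma_i-\hat\mu_2\|_{\cC}^2\le\frac{4\vol\cC}{|\pi|}+o(1).
\end{equation}

Now let $\cC$ be a compact open subgroup. Let $Q$ run over the cosets of the annihilator of $\Lambda^*\cap t^N\cC$ in $S$. These have diameter $O(|t|^{-N})$, and for large $N$ there are $\vol\cC/\eps_N$ of them. By Parseval's formula, \eqref{E:L2} says that
\[
\sum_Q|\mu_2(Q)-\sigma_{i*}\mu_2(Q)|^2\le\Bigl(\frac4{|\pi|}+o(1)\Bigr)D .
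\]
By separation, $\mu'(Q)\in\{0,1\}$. By \eqref{E:apart}, all $x\in X'$ with $w_x\in Q+S[\pi]$ have the same image under $\phi_\pi$, so $\mu_1(Q)\le\frac12$. If $\mu'(Q)>\sigma_{i*}\mu'(Q)$, these two integers are $1$ and $0$, and then $\mu_2(Q)-\sigma_{i*}\mu_2(Q)\ge\frac12$. So there are at most $(16/|\pi|+o(1))D$ such cosets. Write $T_{\cC}(\xi)=\sum_Q|\xi(Q)|$ for a signed measure $\xi$. As $\mu'$ and $\sigma_{i*}\mu'$ have the same mass,
\[
T_{\cC}(\mu'-\sigma_{i*}\mu')\le\Bigl(\frac{32}{|\pi|}+o(1)\Bigr)D .
\]

The constant $32/|\pi|$ does not depend on $\cC$. Moreover $T_{\cC}(\sigma_{i*}\xi)\le T_{\cC'}(\xi)$ whenever $\sigma_i\cC\subset\cC'$. Since $\sigma_1\cdots\sigma_r$ is multiplication by $\pi$, the triangle inequality gives
\[
T_{\cC}(\mu'-\pi_*\mu')\le\Bigl(\frac{32r}{|\pi|}+o(1)\Bigr)D<D .
\]
But by \eqref{E:apart}, no coset $Q$ meets the supports of both $\mu'$ and $\pi_*\mu'$. So the left side equals $2\#X'=2D-o(D)$, a contradiction.
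\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:rank3}.]
Let $A'$ be the integral closure of $A$ in the field $\End(\phi)\otimes F$. After a finite extension and an isogeny, $\phi$ extends to a Drinfeld $A'$-module (see \cite[Section~4.7]{Goss}). This module has rank $r'\le3$ and the same canonical height, and it still cannot be defined over $F^{\alg}$. Make $\phi_t$ monic. Some coefficient is then transcendental over $F$, so it has a pole at a divisorial valuation trivial on $A'$. The stable rank there satisfies $1\le r_0<r'\le3$. Hence it is $1$ or $r'-1$, and Theorem~\ref{T:main} applies.
\end{proof}

\begin{remark}
The dependence on the degree in \eqref{E:Lehmer} is optimal. If $y\in K$ is non-torsion and $\phi_{t^n}(x)=y$, then $\hhat(x)=|t|^{-rn}\hhat(y)$ and $[K(x):K]\le|t|^{rn}$. For points of separable degree $1$, inequality \eqref{E:Lehmer} is Ghioca's bound over $K^{\per}$ \cite[Section~6]{Ghi}.
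\end{remark}

\begin{remark}
For $r\ge3$, the congruence subgroup property \cite{BMS} shows that Theorem~\ref{T:big} applies whenever $\Delta$ has finite index in $\SL(\Lambda)$. When $\End(\phi)=A$, Breuer and Pink \cite{BrPi} proved that the closure of the monodromy group in $\SL_r$ of the finite ad\`eles is open. Finite index for all such families would remove the restriction on the rank from Corollary~\ref{C:rank3}. We have proved it here only in the cases of Proposition~\ref{P:mono}.
\end{remark}

\end{document}
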